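\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\vT}{\mathcal{T}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\PMap}{\operatorname{PMap}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Homeo}{\operatorname{Homeo}}
\newcommand{\eu}{\operatorname{eu}}
\newcommand{\sm}{\setminus}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\MCT}{\Map^\pm(\vT)}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{main}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{qu}[thm]{Question}

\begin{document}
\title[Geometric epimorphisms for the Cantor tree]{Geometric epimorphisms between normal subgroups of the mapping class group of the Cantor tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

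\begin{abstract}
McLeay showed that every automorphism of a nontrivial normal subgroup of the extended mapping class group of the Cantor tree surface is induced by a homeomorphism. We extend this from automorphisms to epimorphisms. An epimorphism from a normal subgroup onto an uncountable normal subgroup is obtained by forgetting ends and applying a homeomorphism if and only if its kernel is invariant under the pure mapping class group. For countable targets there is one further algebraic condition. No continuity is assumed, and neither condition can be dropped. The same method classifies the epimorphisms between pure mapping class groups of infinite-type surfaces of finite genus.
\end{abstract}

\maketitle

\section{Introduction}

Let $\vT=S^2\sm C$ be the \emph{Cantor tree surface}, where $C$ is a Cantor set. For a surface $\Sigma$ we write $\Map^\pm(\Sigma)$ for the extended mapping class group and $\Map(\Sigma)$ for its orientation-preserving subgroup. The subgroups of $\Map(\Sigma)$ that fix every end, and that have compact support, are $\PMap(\Sigma)$ and $\Map_c(\Sigma)$.

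A \emph{filling} $j:\Sigma\to\Sigma'$ adds to $\Sigma$ an open, possibly empty, set of its planar ends and then applies a homeomorphism. It induces a homomorphism $j_*$ on the mapping classes that preserve this set of ends, and we say that any restriction of $j_*$ is \emph{induced by $j$}. We call an automorphism of a group \emph{finitary} if it fixes pointwise the centraliser of some finite subset.

\begin{main}\label{thm_normal}
Let $N$ and $N'$ be nontrivial normal subgroups of $\MCT$. An epimorphism $\phi:N\to N'$ is induced by a filling $\vT\to\vT$ if and only if
\begin{enumerate}
\item $\ker\phi$ is normalised by $\PMap(\vT)$, and
\item every Dehn twist acts on $N/\ker\phi$ by a finitary automorphism.
\end{enumerate}
If $N'$ is uncountable then \textup{(2)} follows from \textup{(1)}. If $\phi$ is injective then both conditions hold and the filling is a homeomorphism.
\end{main}

McLeay proved that the natural map $\MCT\to\Aut N$ is an isomorphism for every nontrivial normal subgroup $N$ \cite[Theorem 1]{McL}. That theorem is the case of automorphisms, and we use it in the proof. The new content concerns nontrivial kernels, which are plentiful. Filling a nonempty proper clopen set of ends maps any nontrivial normal subgroup $N\le\PMap(\vT)$ non-injectively onto a nontrivial normal subgroup.

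\subsection*{Both conditions are needed}
One might hope that every epimorphism between nontrivial normal subgroups is induced by a filling. We disprove this twice. Proposition \ref{prop_cover} gives an epimorphism that fails (1), with $N$ closed and $N'$ uncountable. Proposition \ref{prop_free} gives one that satisfies (1) but not (2). The second example has open kernel, and we have not been able to answer the following.

\begin{qu}
Can condition \textup{(2)} be replaced by the requirement that $\ker\phi$ is not open in $N$?
\end{qu}

\subsection*{Pure mapping class groups}
Condition (1) is automatic when $N=\PMap(\vT)$, and in this case our argument is not limited to the Cantor tree.

\begin{main}\label{thm_pure}
Let $\Sigma$ and $\Sigma'$ be infinite-type surfaces of finite genus. Every epimorphism $\PMap(\Sigma)\to\PMap(\Sigma')$ is induced by a filling.
\end{main}

\subsection*{Large subgroups}
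We call a subgroup of $\Map^\pm(\Sigma)$ \emph{large} if it contains a nontrivial subnormal subgroup of $\Map_c(\Sigma)$. Both results rest on the following description of kernels.

\begin{main}\label{thm_kernel}
Let $\Sigma$ and $\Sigma'$ be infinite-type surfaces of finite genus. If a homomorphism $\Phi:\Map_c(\Sigma)\to\Map_c(\Sigma')$ has large image, then $\ker\Phi$ is the kernel of the homomorphism induced by a filling from $\Sigma$ to some infinite-type surface.
\end{main}

\subsection{Earlier work}
Bavard-Dowdall-Rafi showed that isomorphisms between finite-index subgroups of big (pure) mapping class groups are induced by homeomorphisms \cite{BDR}. Calegari-Chen studied normal subgroups of $\Map(\vT)$ through their images under forgetful maps \cite{CC}.

The closest result on epimorphisms is due to Aramayona-De Pool-Skipper-Tao-Vlamis-Wu \cite{ADSTVW}. For infinite-genus surfaces without planar ends, they prove that continuous epimorphisms between certain subgroups are induced by homeomorphisms. Our setting is the opposite one, in which every end is planar. In finite type, Chen treated epimorphisms between pure surface braid groups \cite{Chen}, while Aramayona-Souto \cite{AS} and de Pool \cite{dP} classified wide classes of homomorphisms from mapping class groups of sufficiently large genus.

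Our proof of Theorem \ref{thm_kernel} shows that a disk-pushing group acts on a circle with maximal Euler number, and therefore faithfully. The idea of computing the Euler number of a point-pushing subgroup comes from Mann-Wolff \cite{MW}, and the rigidity of maximal actions goes back to Matsumoto \cite{Mat}.

\subsection{Outline of the paper}
Section \ref{sec_large} collects properties of large subgroups and fillings, and Section \ref{sec_kernel} proves Theorem \ref{thm_kernel}. Section \ref{sec_twists} contains two lemmas which ensure that Dehn twists have compactly supported images, not all trivial. We deduce Theorems \ref{thm_normal} and \ref{thm_pure} in Section \ref{sec_epi} and give the two examples in Section \ref{sec_examples}.

\section{Large subgroups and fillings}\label{sec_large}

From now on $\Sigma$ and $\Sigma'$ are connected, oriented, boundaryless surfaces of infinite type and finite genus. Each is the complement of its set of ends in a closed surface. Curves are essential, simple, closed and taken up to isotopy.

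We abbreviate $M=\Map_c(\Sigma)$ and $M'=\Map_c(\Sigma')$. These are countable groups generated by Dehn twists. For a subsurface $X$, let $M_X$ be the subgroup generated by twists about curves in $X$, including its boundary curves. We write $\Sigma-X$ for the closure of the complement.

A \emph{side} is a subsurface, closed as a subset, whose boundary is one circle and which is not a disk. Once-punctured disks are allowed. A \emph{core} is a compact connected subsurface whose complementary components are sides, called its \emph{holes}. Every compact set lies in a core.

We use the following standard facts, often without mention; see \cite{HMV}, \cite[Section 2]{BDR} and \cite{Iva}.

\begin{fact}\label{fact_alex}
A mapping class that fixes every curve is trivial. One that fixes every curve outside a compact set is supported on a finite-type subsurface. It then has a nonzero power in $M$, and it lies in $M$ if it fixes every puncture.
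\end{fact}

\begin{fact}\label{fact_crs}
The group $M$ is torsion-free. Each nontrivial $g\in M$ has a canonical reduction system $\mu(g)$, a nonempty finite multicurve preserved by the centraliser of $g$. Some power of $g$ is a product of twist powers about curves of $\mu(g)$ and pseudo-Anosov maps on finite-type components of $\Sigma\sm\mu(g)$. No power is needed if $g$ is supported in a union of disjoint planar sides.
\end{fact}

We set $\mu(1)=\emptyset$. The next fact holds because two disjoint curves that bound planar sides with the same ends are isotopic.

\begin{fact}\label{fact_planar}
If $g\in\PMap(\Sigma)$ preserves a multicurve, then it fixes each component that bounds a planar side, together with the two sides of that component.
\end{fact}

\subsection*{Binding sets}
A finite set $F\subset M_W$ \emph{binds} the core $W$ if it contains two independent pseudo-Anosov maps of $W$, and every element of $\Map^\pm(\Sigma)$ commuting with $F$ fixes every curve in $W$. Such an element preserves orientation, so it centralises $M_W$.

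\begin{lem}\label{lem_bind}
If a subnormal subgroup $J$ of $M_W$ moves a curve in $W$, then $J$ contains a set that binds $W$.
\end{lem}

\begin{proof}
Let $J=J_0\trianglelefteq\dots\trianglelefteq J_k=M_W$, and restrict these groups to the interior of $W$. We claim that the attracting laminations of the pseudo-Anosov elements of each $J_i$ are dense in the sphere of projective measured laminations. This holds for $J_k$; suppose it holds for $J_{i+1}$.

If $J_i$ were finite, it would commute with a finite-index subgroup of $J_{i+1}$. It would then fix a dense set of laminations, and hence every curve. So $J_i$ is an infinite normal subgroup of an irreducible group, and it contains a pseudo-Anosov element \cite{Iva}. Conjugating this by high powers of pseudo-Anosov elements of $J_{i+1}$ proves the claim.

A mapping class commuting with two independent pseudo-Anosov elements of $J$ preserves $W$, and its restriction to the interior lies in a fixed finite group. After adding finitely many further elements of $J$ to the pair, the restriction must centralise $J$. By the claim it then fixes every curve.
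\end{proof}

\begin{lem}\label{lem_large}
Let $H$ be large.
\begin{enumerate}
\item $H$ contains sets binding all sufficiently big cores. Thus it fixes no curve and has trivial centraliser in $\Map^\pm(\Sigma)$.
\item Every nontrivial subgroup of $\Map^\pm(\Sigma)$ normalised by $H$ is large. In particular, two nontrivial normal subgroups of $H$ never commute.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $1\ne J\le H$ and a chain $J=J_0\trianglelefteq\dots\trianglelefteq J_k=M\trianglelefteq J_{k+1}=\Map^\pm(\Sigma)$. For (1), apply Lemma \ref{lem_bind} to $J\cap M_W$. For (2), let $X\ne1$ be normalised by $H$. If $X\cap J_{i+1}\ne1$, then $[X\cap J_{i+1},J]$ lies in $X\cap J_i$ and is nontrivial by (1). By induction $X\cap J$ is a nontrivial normal subgroup of $J$.
\end{proof}

\begin{lem}\label{lem_cont}
Let $\Phi:M\to M'$ have large image, and let $W\subset\Sigma'$ be a core. There is a core $Y\subset\Sigma$ such that $\Phi(M_{\Sigma-Y})$ fixes every curve in $W$.
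\end{lem}

\begin{proof}
Choose $Y$ so that $\Phi(M_Y)$ contains a set binding a core that contains $W$, and note that $M_{\Sigma-Y}$ commutes with $M_Y$.
\end{proof}

\subsection*{Disk-pushing groups}
For an open set $O$ of ends, let $\Sigma^O=\Sigma\cup O$ and let $q_O$ be the induced forgetful homomorphism. It maps $M$ onto $\Map_c(\Sigma^O)$, since every curve can be isotoped off $O$.

For a core $Y$, write $\Mod(Y)$ for its mapping class group relative to the boundary. If $d$ is a hole, let $Y^d$ be $Y$ with a disk glued along $\partial d$, and let $\Pi_d$ be the kernel of $\Mod(Y)\to\Mod(Y^d)$. This is the disk-pushing group. When $\chi(Y^d)<0$ it is the fundamental group of the unit tangent bundle $UT(Y^d)$, with fibre generated by $T_{\partial d}$ \cite[Section 4.2]{FM}. The Birman exact sequence and \cite[Theorem 3.18]{FM} give the following.

\begin{fact}\label{fact_fill}
The kernel of $\Mod(Y)\to\Map(\Sigma^O)$ is generated by the groups $\Pi_d$, for planar holes $d$ with all ends in $O$, and by the twists $T_{\partial d}$, for planar holes $d$ with exactly one end outside $O$.
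\end{fact}

For a planar side $D$, let $\Lambda_D\trianglelefteq M$ be the kernel of the map that fills all ends of $D$. By Fact \ref{fact_fill} it is generated by the images of the groups $\Pi_d$, where $d\subset D$ runs over the holes of sufficiently big cores.

\begin{lem}\label{lem_gen}
Let $A$ and $B$ be disjoint sides bounded by distinct curves. Then $\langle M_{\Sigma-A},M_{\Sigma-B}\rangle$ contains $\Lambda_D$ for some planar side $D$.
\end{lem}

\begin{proof}
Choose a pair of pants whose holes are $A$, $B$ and a third side $D$. Let $Y$ be a big core containing it, with planar holes. Put $Y_A=Y\cap(\Sigma-A)$ and $Y_B=Y\cap(\Sigma-B)$, and let $\Gamma\le\Mod(Y)$ be generated by the classes supported in $Y_A$ or in $Y_B$. For a hole $d\subset D$, van Kampen's theorem shows that $\Pi_d$ is generated by pushes inside $Y_A^d$ and inside $Y_B^d$. Hence $\Pi_d\le\Gamma$, which proves the lemma if $D$ is planar.

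If $D$ has genus, we show that $\Gamma=\Mod(Y)$, so that the group in the statement is all of $M$. Let $d\subset A$ be a hole, and join it to $\partial A$ by an arc. The group $\Gamma$ contains all pushes of $d$ inside $Y_B^d$. Among them is a push along a nonseparating simple loop of $Y_A$ based at the end of the arc. Up to inversion $\Mod(Y_A)$ is transitive on such loops, and they generate $\pi_1(Y_A)$. Thus $\Pi_d\le\Gamma$, and the same holds for $d\subset B$.

It remains to see that $\Gamma$ surjects onto the mapping class group of the closed surface obtained by capping $Y$. Order its handles so that those of $A$ come first and those of $B$ last. As $D$ contributes a handle, each Lickorish generator misses $A$ or $B$.
\end{proof}

\section{The kernel}\label{sec_kernel}

In this section $\Phi:M\to M'$ has large image and kernel $K$. We say that $\Phi$ is \emph{reduced} if $K$ contains no group $\Lambda_D$.

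\begin{lem}\label{lem_reduce}
Let $O$ be the set of ends that lie in some planar side $D$ with $\Lambda_D\le K$. Then $\Sigma^O$ has infinite type, and $\Phi=\ol\Phi\circ q_O$ with $\ol\Phi$ reduced.
\end{lem}

\begin{proof}
Let $d$ be a planar side with all ends in $O$. Its ends are covered by finitely many sides $D_i$ with $\Lambda_{D_i}\le K$. For a sufficiently big core, every hole inside $d$ lies in some $D_i$. Hence $\Lambda_d\le K$.

Now let $d$ be a planar side with exactly one end $z$ outside $O$, and take sides $d_n\subset d$ shrinking to $z$. The ends between $\partial d$ and $\partial d_n$ lie in $O$, so the first paragraph gives $\Phi(T_{\partial d})=\Phi(T_{\partial d_n})$. By Lemma \ref{lem_cont} this element fixes every curve, so it is trivial. Fact \ref{fact_fill} now shows that $\Phi$ factors through $q_O$.

A finitely generated subgroup of $M'$ fixes a curve, so it is not large. Therefore $\Sigma^O$ has infinite type. Finally, suppose $\ol\Phi$ kills $\Lambda_{\ol D}$, and isotope $\partial\ol D$ off $O$. Then $D=\ol D\sm O$ is a planar side with $\Lambda_D\le K$. All its ends lie in $O$, so $\ol D$ is a disk, a contradiction.
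\end{proof}

It remains to prove that a reduced homomorphism is injective. We first find a twist whose image we can control.

\begin{lem}\label{lem_twist}
Suppose $\Phi$ is reduced. Every compact subset of $\Sigma$ is disjoint from a planar side $A$, with at least three ends, such that $c=\partial A$ and $t=\Phi(T_c)$ satisfy the following.
\begin{enumerate}
\item Every curve of $\mu(t)$ bounds a planar side.
\item If $e\ne c$ is a separating curve disjoint from $c$, then $\mu(t)$ and $\mu(\Phi(T_e))$ have no common component.
\item The element $t$ is a nontrivial multitwist.
\end{enumerate}
\end{lem}

\begin{proof}
Take a core $W\subset\Sigma'$ with at least five holes, all planar. By Lemma \ref{lem_cont} there is a core of $\Sigma$, containing the given compact set, with a planar infinite-type hole $E$ such that $\Phi(M_E)$ is supported in the holes of $W$. Then (1) holds for every side $A\subset E$.

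Suppose that $T_{\partial A}\in K$ for every side $A\subset E$ with at least three ends. The lantern relation gives the same for sides with two ends, so $M_E\le K$. Let $D_1,D_2\subset E$ be disjoint sides, and let $d_i\subset D_i$ be holes of a big core $Y$. Then
\[
[\Pi_{d_1},\Pi_{d_2}]\le\Pi_{d_1}\cap\Pi_{d_2}=\ker\big(\pi_1UT(Y^{d_1})\to\pi_1UT((Y^{d_1})^{d_2})\big).
\]
This kernel is normally generated by one push of $d_1$ around $d_2$, which we may take inside $E$. So $\Phi(\Lambda_{D_1})$ and $\Phi(\Lambda_{D_2})$ commute, contradicting Lemma \ref{lem_large}. We can therefore choose $A\subset E$ with at least three ends and $t\ne1$.

For (2), suppose $u$ is a common component. Let $A_1$ and $B_1$ be the disjoint sides bounded by $c$ and $e$. The groups $M_{\Sigma-A_1}$ and $M_{\Sigma-B_1}$ commute with $T_c$ and $T_e$ respectively, so both of their images fix $u$ by Fact \ref{fact_planar}. By Lemma \ref{lem_gen} some $\Phi(\Lambda_D)$ fixes $u$. This is impossible, since that group is large.

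For (3), suppose $t$ is pseudo-Anosov on a component $V$ of $\Sigma'\sm\mu(t)$. Then $V$ is planar. Let $Q\subset A$ be a core with four boundary components, one of which is $c$. The group $\Phi(M_Q)$ commutes with $t$ and preserves $V$. Its restriction lies in the centraliser of $t|_V$ in the torsion-free group $\PMap(V)$, and this centraliser is infinite cyclic.

The lantern relation in $Q$ now shows that one of its six other twists $T_e$ has an image that is nontrivial, and so pseudo-Anosov, on $V$. Then $\partial V\subset\mu(\Phi(T_e))$, contradicting (2). By Fact \ref{fact_crs}, $t$ is a multitwist.
\end{proof}

\subsection*{Euler numbers}
Let $\tau$ denote the translation number of a homeomorphism of $\RR$ that commutes with $x\mapsto x+1$. It is a homogeneous quasimorphism, and hence additive on commuting pairs. Let $F$ be a compact oriented surface with
\[
\pi_1F=\Big\langle a_i,b_i,d_j\ \Big|\ \prod[a_i,b_i]\prod d_j\Big\rangle,
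\]
where the $d_j$ are boundary loops. The \emph{Euler number} of $\rho:\pi_1F\to\Homeo^+(\RR/\ZZ)$ is
\[
\eu(\rho)=\tau\Big(\prod[\tilde a_i,\tilde b_i]\prod\tilde d_j\Big)-\sum\tau(\tilde d_j),
\]
where tildes denote arbitrary lifts of the images to $\RR$. It is additive under cutting along curves and multiplicative under finite covers. It satisfies the Milnor-Wood inequality $|\eu(\rho)|\le\max\{0,-\chi(F)\}$. It vanishes if $\rho$ preserves a probability measure, because $\tau$ is then a homomorphism on the group of lifts. See \cite[Section 4]{BIW}, \cite{Ghys} and \cite[Section 2]{MW}. The next lemma is known, and we include a proof for convenience.

\begin{lem}\label{lem_circle}
If $|\eu(\rho)|=-\chi(F)>0$, then $\rho$ is injective. If two actions $\rho_1,\rho_2$ of such surface groups have commuting images, then one of them has Euler number zero.
\end{lem}

\begin{proof}
Suppose $1\ne\gamma\in\ker\rho$. By Scott's theorem \cite{Scott}, after passing to a finite cover we may assume that $\gamma$ is simple. If $\gamma$ is peripheral, cap that boundary component with a disk. Otherwise cut along $\gamma$ and cap both new boundary components. The action descends with the same total Euler number, while the total Milnor-Wood bound strictly drops. This is a contradiction.

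Now suppose $\eu(\rho_1)\ne0$. Then $\rho_1$ has no finite orbit, so it has a unique minimal set \cite[Proposition 5.6]{Ghys}, which $\rho_2$ preserves. If an element in the image of $\rho_2$ has a fixed point, then its fixed set is $\rho_1$-invariant and so contains the minimal set. After collapsing complementary intervals, H\"older's theorem on free actions shows that $\rho_2$ acts on the minimal set through an abelian group. It therefore preserves a probability measure.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_kernel}]
By Lemma \ref{lem_reduce} we may assume that $\Phi$ is reduced. Suppose $1\ne g\in K$. Choose a core $Y_1$ containing the support of $g$ and a curve that $g$ moves. Take $A$, $c$ and $t$ as in Lemma \ref{lem_twist}, with $A$ so far from $Y_1$ that $c$ is not parallel to a component of $\partial Y_1$.

Let $Y\supset Y_1$ be a core having $A$ as a hole. Let $Q\subset A$ be a core with four boundary components, one of which is $c$. Write $\mu=\mu(t)$, fix $u\in\mu$, and let $m\ne0$ be the exponent of $T_u$ in $t$.

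\smallskip\noindent\emph{Step 1: two circle actions.}
Choose a finite-type subsurface $X\subset\Sigma'$ with essential boundary, containing the supports of $\Phi(M_Y)$ and $\Phi(M_Q)$, in which no curve of $\mu$ is peripheral. We take it to be a core together with its once-punctured-disk holes. Let $\Gamma\le M'_X$ be the subgroup fixing each curve of $\mu$ and its sides. By Fact \ref{fact_planar} it contains $\Phi(M_Y)$ and $\Phi(M_Q)$.

Cut $X$ along $\mu$, so that each $v\in\mu$ gives boundary circles $v_+$ and $v_-$. The pure mapping class group $\tilde\Gamma$ of the cut surface, relative to its boundary, surjects onto $\Gamma$. The kernel is central and is generated by the elements $T_{v_+}T_{v_-}^{-1}$.

Let $R_\pm$ be the component containing $u_\pm$. Give its interior a complete hyperbolic metric of finite area, and fix a lift of $u_\pm$ with corresponding parabolic point $p$. Lifting homeomorphisms so that they fix this lift pointwise gives an action of $\tilde\Gamma$ on $\partial\mathbb H^2\sm\{p\}\cong\RR$. In suitable coordinates $T_{u_\pm}$ acts as $x\mapsto x+1$, and the other boundary twists act trivially. Let $\tau_\pm$ be the translation number of this action; it is the fractional Dehn twist coefficient at $u_\pm$, compare \cite{Mal}.

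These actions descend to circle actions $\rho_\pm$ of $\Gamma$ that kill $t$. The sum $\omega=\tau_++\tau_-$ descends to a homogeneous quasimorphism on $\Gamma$, with $\omega(t)=m$. We claim that
\begin{equation}\label{eq_vanish}
\omega(h)=0\quad\text{for all $h\in\Gamma$ with $u\notin\mu(h)$.}
\end{equation}
Indeed, a power of $h$ is supported on a subsurface that misses $\mu$ and has no boundary component parallel to $u$. This gives a lift to $\tilde\Gamma$ that fixes an essential arc of $R_\pm$ starting at $u_\pm$, for both signs. The lift therefore has a fixed point on both lines.

\smallskip\noindent\emph{Step 2: the Euler numbers.}
Let $Z$ be $Y$ or $Q$, with boundary components $c,c_1,\dots,c_n$. Let $\hat Z$ be $Z$ with a disk glued along $c$, so that $\chi(\hat Z)<0$. The corresponding disk-pushing group modulo $\langle T_c\rangle$ is $\pi_1\hat Z$. Hence $\rho_\pm\circ\Phi$ defines a circle action $\rho^Z_\pm$ of $\pi_1\hat Z$.

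Choose standard generators $a_i,b_i,d_j$ of $\pi_1\hat Z$. The push along $d_j$ with its tangent framing is $\delta_j=(T_{e_j}T_{c_j}^{-1})^{\pm1}$, where $e_j$ bounds a pair of pants together with $c$ and $c_j$. For any pushes $\alpha_i,\beta_i$ along $a_i,b_i$, the Poincar\'e-Hopf theorem gives the relation
\[
\prod[\alpha_i,\beta_i]\prod\delta_j=T_c^{\pm\chi(\hat Z)}
\]
in $\pi_1UT(\hat Z)$. For $Z=Q$ this is the lantern relation.

Each $c_j$ and $e_j$ is either inessential or a separating curve disjoint and distinct from $c$. Lemma \ref{lem_twist}(2) and \eqref{eq_vanish} give $\omega(\Phi(\delta_j))=0$. Computing both Euler numbers with the same lifts to $\tilde\Gamma$, we obtain
\begin{equation}\label{eq_euler}
\eu(\rho_+^Z)+\eu(\rho_-^Z)=\omega\big(t^{\pm\chi(\hat Z)}\big)-\sum\omega(\Phi(\delta_j))=\pm m\,\chi(\hat Z).
\end{equation}

\smallskip\noindent\emph{Step 3: conclusion.}
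By \eqref{eq_euler} for $Q$, we may assume that $\eu(\rho_+^Q)\ne0$. As $M_Y$ and $M_Q$ commute, Lemma \ref{lem_circle} gives $\eu(\rho_+^Y)=0$. Now \eqref{eq_euler} for $Y$ gives $|\eu(\rho_-^Y)|\ge-\chi(\hat Y)$, so $\rho_-^Y$ is injective.

On the other hand, by the choice of $c$, distinct curves of $Y_1$ remain distinct in $\hat Y$. So $g$ acts nontrivially on $\pi_1\hat Y$. Its commutator with a suitable push is then a nontrivial element of $\pi_1\hat Y$ in the kernel of $\rho_-^Y$. This contradiction shows that $K=1$.
\end{proof}

\section{Images of Dehn twists}\label{sec_twists}

To apply Theorem \ref{thm_kernel} we must exclude homomorphisms that kill every Dehn twist. The group $M$ is dense in the Polish group $\PMap(\Sigma)$ \cite[Theorem 4]{PV}, so the next lemma does this. The device of solving an infinite system of equations goes back to Dudley \cite{Dud}.

\begin{lem}\label{lem_dense}
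Let $G$ be a Polish group, and let $\Psi:G\to\Map^\pm(\Sigma')$ be a homomorphism with dense kernel. Then $\Psi(G)$ is not large.
\end{lem}

\begin{proof}
Suppose it is. Choose $a\in\Psi(G)$ supported and pseudo-Anosov on a core $W$, and an essential component $\alpha_0$ of $\partial W$. Choose $b\in\Psi(G)$ with $r=i(\alpha_0,b\alpha_0)>0$. Let $b_n=1$ for even $n$ and $b_n=b$ for odd $n$, and put $\alpha_n=b_n\alpha_0$.

For a curve $\alpha$, let $\|\alpha\|_W$ be the least number of components of $\alpha\cap W$ over all representatives. If $i(\alpha,\beta)\le r$, then the components of $\alpha\cap W$ and $\beta\cap W$ are a bounded distance apart in the arc and curve graph of $W$. A high power of $a$ moves every vertex of this graph a long way \cite[Proposition 4.6]{MM}. After replacing $a$ by a power, we therefore have
\begin{equation}\label{eq_growth}
i(a\alpha,\beta)\ge4\,\|\alpha\|_W\|\beta\|_W\quad\text{whenever } i(\alpha,\beta)\le r.
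\end{equation}

We claim that there are mapping classes $y_n$ with
\[
y_n=y_{n+1}\,a\,y_{n+1}^{-1}\,b_n\qquad(n\ge0).
\]
Fix a complete metric on $G$ and a preimage $\tilde a$ of $a$. We choose preimages $\tilde b_k$ of $b_k$ inductively. Write $w_k(x)=x\tilde ax^{-1}\tilde b_k$, and for $n\le k$ put $x_{n,k}=w_n\circ\dots\circ w_{k-1}(1)$, with $x_{k,k}=1$. Since the kernel is dense, we can make $w_k(1)=\tilde a\tilde b_k$ so close to $1$ that $x_{n,k+1}$ is within $2^{-k}$ of $x_{n,k}$ for all $n\le k$. The limits $x_n=\lim_kx_{n,k}$ satisfy $x_n=w_n(x_{n+1})$, and we take $y_n=\Psi(x_n)$.

Put $W_n=y_nW$ and $a_n=y_nay_n^{-1}$, and let $k_n=\|\alpha_n\|_{W_n}$ and $l_n=\|\alpha_{n+1}\|_{W_n}$. The curve $y_n\alpha_0=a_{n+1}\alpha_n$ lies in $\partial W_n$. Since $\alpha_{n+2}=\alpha_n$, the conjugate of \eqref{eq_growth} by $y_{n+1}$ gives
\[
2k_n\ge i(a_{n+1}\alpha_n,\alpha_n)\ge4l_{n+1}^2,\qquad
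2l_n\ge i(a_{n+1}\alpha_n,\alpha_{n+1})\ge4l_{n+1}k_{n+1}.
\]
If $l_{n+1}k_{n+1}=0$, then $a_{n+1}$ fixes $\alpha_n$ or $\alpha_{n+1}$, and the second intersection number equals $r$. So every $l_n$ is positive, and hence so is every $k_n$. Thus $l_n\ge2l_{n+1}>0$ for all $n$, which is impossible for integers.
\end{proof}

We now turn to the Cantor tree. Any compact subset of $\vT$ can be moved into any side $D$. So if $N'$ is a nontrivial normal subgroup, then Lemma \ref{lem_bind} shows that
\begin{equation}\label{eq_every}
N'\cap M_D\text{ contains sets binding all sufficiently big cores in $D$.}
\end{equation}
The next lemma is a variant of \cite[Proposition 4.2]{BDR} and \cite[Proposition 3.1]{McL}. Here $t$ need not lie in $N'$.

\begin{lem}\label{lem_compact}
Let $N'$ be an uncountable normal subgroup of $\MCT$. If $t\in\MCT$ has only countably many conjugates under $N'$, then $t$ has compact support.
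\end{lem}

\begin{proof}
By Fact \ref{fact_alex} and the compactness of $C$, a mapping class has compact support if and only if each end has a neighbourhood in which it fixes every curve. Fix an end $x$. As $N'$ is uncountable and $\Map(\vT)$ is transitive on ends, some $f\in N'$ moves curves in every neighbourhood of $x$. So does each conjugate $f_g=gfg^{-1}$ with $g\in\PMap(\vT)$.

The continuous map $g\mapsto f_gtf_g^{-1}$ on $\PMap(\vT)$ has countable image. By the Baire category theorem it is constant on a nonempty open set. After replacing $f$ by some $f_g$, it is constant on $U=M_{\vT-Y}$ for some core $Y$. So $t$ centralises the group $R$ generated by the commutators $f^{-1}gfg^{-1}$ with $g\in U$. Note that $U$ normalises $R$.

Let $D$ be the hole of $Y$ containing $x$. Choose a nonperipheral curve $b\subset D$ that is moved by $f$, and is so close to $x$ that $f^{-1}b$ misses $Y$. Then $h=T_{f^{-1}b}^{\pm1}T_b^{-1}$ lies in $R\cap U$ and moves some curve $a\subset D$. In turn $T_{ha}T_a^{-1}$ lies in $R\cap M_D$ and moves a curve in $D$. Applying Lemma \ref{lem_bind} to $R\cap M_W$ for big cores $W\subset D$, we see that $t$ fixes every curve in $D$.
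\end{proof}

\section{Epimorphisms of normal subgroups}\label{sec_epi}

We first pass from $M$ to groups that contain it. Write $\ol M=\Map_c(\Sigma^O)$.

\begin{lem}\label{lem_factor}
Let $M\le G\le\Map^\pm(\Sigma)$, and let $\Phi:G\to\Map^\pm(\Sigma')$ have large image, with $1\ne\Phi(M)\le M'$. Then there is a $G$-invariant open set $O$ of ends such that $\Sigma^O$ has infinite type and $\Phi=\theta\circ q_O$, where $\theta:q_O(G)\to\Map^\pm(\Sigma')$ is injective. Moreover:
\begin{enumerate}
\item If $\theta(g)\in M'$, then $g$ is supported on a finite-type subsurface.
\item Suppose there is a bijection $c\mapsto c'$ from curves of $\Sigma^O$ to curves of $\Sigma'$ such that $\theta(T_c)$ and $T_{c'}$ share a nontrivial power. Then $\Phi$ is induced by a filling.
\end{enumerate}
\end{lem}

\begin{proof}
The group $\Phi(M)$ is large by Lemma \ref{lem_large}. Let $O$ be as in Lemma \ref{lem_reduce}. It is $G$-invariant because $M\cap\ker\Phi$ is normal in $G$. The proof of Theorem \ref{thm_kernel} gives $M\cap\ker\Phi=M\cap\ker q_O$. Both $\Phi(M)$ and $\ol M$ have trivial centraliser. So for $g\in G$, each of the conditions $\Phi(g)=1$ and $q_O(g)=1$ says that $[g,M]$ lies in this common kernel. This defines the injection $\theta$.

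In (1), Lemma \ref{lem_cont} shows that $\theta(g)$ commutes with $\theta(T_b)$ for all curves $b$ outside some core. Hence $g$ fixes these curves, and Fact \ref{fact_alex} applies.

In (2), two curves are disjoint exactly when nontrivial powers of their twists commute. So $c\mapsto c'$ is an isomorphism of curve graphs. Any such isomorphism is induced by a homeomorphism $h:\Sigma^O\to\Sigma'$ \cite[Theorem 1.3]{BDR}. Since $(gc)'=\theta(g)c'$ for all $g$ and $c$, we have $\theta(g)=hgh^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_pure}]
Let $\Phi$ be the epimorphism. By Lemma \ref{lem_dense}, $\Phi(M)\ne1$. The group $\Phi(M)$ is countable and normal in $\PMap(\Sigma')$. An element with countable conjugacy class has finite-type support \cite[Proposition 4.2]{BDR}, so $\Phi(M)\le M'$. We may therefore apply Lemma \ref{lem_factor}. As all the classes involved are pure, part (1) shows that $\theta$ restricts to an isomorphism $\ol M\to M'$.

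Let $c$ be a curve of $\Sigma^O$ and let $u\in\mu(\theta(T_c))$. If $b$ is disjoint from $c$, then $\theta(T_b)$ preserves this multicurve, so it has a power commuting with $T_u$. Thus $\theta^{-1}(T_u)$ fixes every curve disjoint from $c$, and so it shares a nontrivial power with $T_c$. The same argument applies to $\theta^{-1}$. This gives the bijection required in Lemma \ref{lem_factor}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_normal}]
Here $M=M'=\Map_c(\vT)$. A nontrivial normal subgroup is large, so it contains sets binding arbitrarily big cores. Conjugation by any element of $M$ is therefore a finitary automorphism of it. Hence (1) and (2) hold if $\phi$ is injective.

They also hold if $\phi$ is induced by a filling $j$, since $\PMap(\vT)$ normalises $\ker j_*$ and $T_c$ acts on $N'$ as conjugation by $j_*(T_c)\in M$. If $j$ fills at least one end, then $[N,\ker j_*]$ is a nontrivial subgroup of $\ker\phi$. So $j$ is a homeomorphism when $\phi$ is injective.

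It remains to assume (1), together with either (2) or the uncountability of $N'$, and to produce a filling.

\smallskip\noindent\emph{Step 1: extending $\phi$.}
By (1), the group $G=N\cdot\PMap(\vT)$ acts by conjugation on $N/\ker\phi\cong N'$. McLeay's theorem turns this action into a homomorphism
\[
\Phi:G\to\Aut N'\cong\MCT
\]
that extends $\phi$.

Suppose $\Phi(M)=1$. The group $\Phi(\PMap(\vT))$ is normalised by $N'$ and is not large by Lemma \ref{lem_dense}, so it is trivial. Then $N'$ is a quotient of a normal subgroup of
\[
\MCT/\PMap(\vT)\cong\Homeo(C)\times\ZZ/2.
\]
The group $\Homeo(C)$ is uncountable and simple \cite{And}, so no such quotient has a countably infinite normal subgroup. But $N'\cap M$ is one. Hence $\Phi(M)\ne1$.

Next we show that $\Phi(M)\le M$. This group is countable and normalised by $N'$, so Lemma \ref{lem_compact} applies if $N'$ is uncountable. If $N'$ is countable, then the same lemma applied to $\MCT$ gives $N'\le M$. By (2), each $\Phi(T_c)$ then centralises $N'\cap M_D$ for all holes $D$ of some core. It has compact support by \eqref{eq_every}.

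Lemma \ref{lem_factor} now gives $\Phi=\theta\circ q_O$. Put $H=\theta(\ol M)$, and $H_U=H\cap M_U$ for a side $U$ of a curve in $\vT$. By Lemma \ref{lem_factor}(1), $H$ contains a nonzero power of every element of $N'\cap M$. By \eqref{eq_every}, $H_U$ thus contains independent pseudo-Anosov maps on all big cores in $U$. Pure mapping class groups of punctured spheres are torsion-free, so
\begin{equation}\label{eq_cent}
\text{the centraliser of $H_U$ in $M$ is $M_{\vT-U}$.}
\end{equation}

\smallskip\noindent\emph{Step 2: twists go to powers of twists.}
Let $c$ be a curve in the planar surface $\vT^O$, with sides $A$ and $B$. The centraliser of $T_c$ in $\ol M$ is $\ol M_A\ol M_B$. Modulo $\langle T_c\rangle$ this is a direct product. By Lemma \ref{lem_bind}, neither factor has two commuting nontrivial normal subgroups.

Let $t=\theta(T_c)$. The tree dual to $\mu(t)$ has at least two leaves. These give disjoint sides $U_1,U_2$ of infinite type, and $t$ is supported outside them. By Fact \ref{fact_planar} they are preserved by $\theta(\ol M_A\ol M_B)$. So the groups $X_i=\theta^{-1}(H_{U_i})$ are commuting nonabelian normal subgroups of $\ol M_A\ol M_B$. In each factor one of them has trivial projection. After relabelling, $X_1\le\ol M_A$ and $X_2\le\ol M_B$.

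By Lemma \ref{lem_bind}, the centraliser of $X_2$ in $\ol M$ is $\ol M_A$. Comparing with \eqref{eq_cent} gives $\theta(\ol M_A)=H_{\vT-U_2}$. As $t$ is central in this group, \eqref{eq_cent} gives
\[
t\in M_{U_2}\cap M_{\vT-U_2}=\langle T_{\partial U_2}\rangle.
\]
Write $c'=\partial U_2$. The map $c\mapsto c'$ is injective and preserves disjointness. By symmetry, each side $A$ of $c$ corresponds to a side $A'$ of $c'$ with $\theta(\ol M_A)=H_{A'}$.

\smallskip\noindent\emph{Step 3: every curve is reached.}
Let $Y\subset\vT^O$ be a core with at least seven holes. Say $p$ of them are once-punctured disks, and the others are $A_1,\dots,A_n$. By \eqref{eq_cent} the sides $A_i'$ are disjoint, and every curve of $Y$ is sent into the closure $Y'$ of their complement.

If $Y'$ had an end, it would contain infinitely many disjoint sides $U$. The groups $\theta^{-1}(H_U)$ would centralise every $\ol M_{A_i}$, and so would lie in $\ol M_Y$. This is impossible, because $\ol M_Y$ has no free abelian subgroup of infinite rank. Hence $Y'$ is an $n$-holed sphere. Since $Y$ contains $n+p-3$ disjoint nonperipheral curves, we get $p=0$.

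An injective simplicial map between the curve complexes of two $n$-holed spheres, $n\ge7$, is induced by a homeomorphism \cite[Theorem 1]{Sha}. So every curve of $Y'$ has the form $c'$. Finally, $\theta(\ol M_Y)\le M_{Y'}$, and $H$ contains pseudo-Anosov maps on arbitrarily big cores. Thus every curve of $\vT$ lies in some $Y'$. The map $c\mapsto c'$ is a bijection, and Lemma \ref{lem_factor}(2) completes the proof.
\end{proof}

\section{Two non-examples}\label{sec_examples}

For a set $P$ of four ends, let $\pi_P:\PMap(\vT)\to\PMap(S^2\sm P)\cong F_2$ be the forgetful map.

Our first example lifts to a branched cover and then forgets ends. Constructions of this kind appear in Bartholdi-Nekrashevych \cite{BN} and Aramayona-Leininger-McLeay \cite{ALM}.

\begin{prop}\label{prop_cover}
There is an epimorphism from a closed normal subgroup of $\MCT$ onto an uncountable normal subgroup whose kernel is not normalised by $\PMap(\vT)$.
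\end{prop}

\begin{proof}
Let $N$ consist of those $g\in\PMap(\vT)$ for which every $\pi_P(g)$ vanishes in $H_1(F_2;\ZZ/2)$. This is a closed normal subgroup of $\MCT$ that contains the square of every pure class.

Place $C$ on the real circle of the Riemann sphere, with $0,1,\infty\in C$. Let $\Delta$ be a small round disk centred at $1$ whose boundary misses $C$. Let $\sigma(w)=w^2$, and let $\Delta'$ be the component of $\sigma^{-1}(\Delta)$ containing $1$. Put $C'=\Delta'\cap\sigma^{-1}(C)$ and $\vT'=S^2\sm C'\cong\vT$.

Each pure class has a unique lift through $\sigma$ that fixes $1$. Whether this lift swaps the preimages of another point $x\in C\sm\{0,1,\infty\}$ is recorded by a homomorphism to $\ZZ/2$ that factors through $\pi_{\{0,1,\infty,x\}}$. So lifts of elements of $N$ fix $\sigma^{-1}(C)$ pointwise, and they define a homomorphism $\phi:N\to\PMap(\vT')$. Its image is uncountable, as one sees from infinite products of squared twists in $\Delta$.

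Every element of $\Map(\vT')$ has a representative supported in $\Delta'$. It is therefore represented by the lift of a homeomorphism of $\vT$ supported in $\Delta$, and this homeomorphism normalises $N$. Complex conjugation preserves $C$ and $C'$ and commutes with $\sigma$. Hence $\phi(N)$ is normal in $\Map^\pm(\vT')$.

Let $a$ and $b$ bound small disjoint disks in $\Delta$ that meet $C$. An arc $\gamma\subset\vT$ joining them determines a curve $c(\gamma)$ surrounding both disks. The elements $g_\gamma=(T_{c(\gamma)}T_a^{-1}T_b^{-1})^2\in N$ are all conjugate in $\PMap(\vT)$.

If $\gamma\subset\Delta$, then $\phi(g_\gamma)\ne1$. If $\gamma$ winds once around $0$, then each lift of $\gamma$ joins $\Delta'$ to $-\Delta'$. In $\vT'$, each lifted pair of pants then has one boundary component bounding a disk and the other two isotopic. The twists cancel, so $\phi(g_\gamma)=1$.
\end{proof}

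For the second example we need the following lemma, which uses the embedding trick of Neumann-Neumann \cite{NN}.

\begin{lem}\label{lem_two}
There is a dense two-generator subgroup $\Gamma\le\MCT$ with $\Gamma\cap M\ne1$.
\end{lem}

\begin{proof}
Take $C$ to contain $0$ and $\infty$ and to be invariant under $s(w)=4w$. Choose an orientation-reversing involution $r$ of $(S^2,C)$ such that $r(0)$ and $r(\infty)$ lie in different $s$-orbits in $C\sm\{0,\infty\}$. A suitable conjugate of a reflection will do. Choose disks $D\ni r(0)$ and $D'\ni r(\infty)$, with boundaries missing $C$, all of whose $s$-translates are disjoint.

Let $h_1,h_2,\dots$ be homeomorphisms supported in $D$ that represent a dense subgroup, containing $M_D$, of the classes supported in $D$. Put $n_i=2^{i+k}$, with $k$ so big that $r(s^{n_i}D)\subset D'$ for all $i$. Define
\[
f=\prod s^{n_i}h_is^{-n_i},\qquad g=fr,\qquad\Gamma=\langle s,g\rangle.
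\]
Then $g^2=f\cdot rfr$, and $rfr$ is supported in $D'$. For $i\ne j$, the supports of $s^{-n_i}g^2s^{n_i}$ and $s^{-n_j}g^2s^{n_j}$ meet only in $D$. Their commutator is $[h_i,h_j]$, so $\Gamma\cap M\ne1$.

The disk $gD$ contains $0$ in its interior, so the disks $s^ngD$ exhaust $S^2\sm\{\infty\}$. By the usual infinite repetition trick, a class supported in one of these disks is a commutator of classes supported in a bigger one. So the closure of $\Gamma$ contains every class supported away from $\infty$. Such classes are dense in the stabiliser of $\infty$ in $\Map(\vT)$. This stabiliser is transitive on the other ends, while $g$ moves $\infty$ and reverses orientation. Hence $\Gamma$ is dense.
\end{proof}

\begin{prop}\label{prop_free}
There is an epimorphism between nontrivial countable normal subgroups of $\MCT$ whose kernel is normalised by $\PMap(\vT)$, but which is not induced by a filling.
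\end{prop}

\begin{proof}
Let $\Gamma$ be as in Lemma \ref{lem_two}. Elements of $M$ have open centralisers, so any subgroup of $M$ normalised by $\Gamma$ is normal in $\MCT$. Applying this to $\Gamma\cap M$ shows that $\Gamma$ is large.

Fix $P$ and an epimorphism $\rho:F_2\to\Gamma$, and put $J=\rho^{-1}(M)$. Let $I$ be the intersection of $[F_2,F_2]$ with the finitely many conjugates $J^\nu$, for $\nu\in\Map^\pm(S^2\sm P)$. No $J^\nu$ lies in $\ker\rho$. Otherwise $J^\nu$ would be a proper subgroup of $J$, although a power of $\nu$ normalises $J$. By Lemma \ref{lem_large}, an iterated commutator of the groups defining $I$ has nontrivial image under $\rho$. Thus $N'=\rho(I)\le M$ is nontrivial, and it is normal in $\MCT$.

Let $N$ consist of the elements of $M$ all of whose conjugates in $\MCT$ lie in $\pi_P^{-1}(I)$. We claim that $\pi_P(N)=I$. Take a core $Y$ with four holes, each containing a point of $P$. Any $\gamma\in I$ lifts to some $g\in[M_Y,M_Y]$. Let $h\in\MCT$. If the points of $P$ lie in different holes of $hY$, then $\pi_P(hgh^{-1})=\gamma^\nu\in I$ for some $\nu$. Otherwise $\pi_P(M_{hY})$ is abelian, and $\pi_P(hgh^{-1})=1$. So $g\in N$, proving the claim.

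The epimorphism $\rho\circ\pi_P:N\to N'$ extends to a homomorphism on $\PMap(\vT)$, so its kernel is invariant. It kills every element supported outside $Y$. No filling $\vT\to\vT$ does this. Indeed, some hole of $Y$ contains cores with arbitrarily many holes, each containing unfilled ends. The filling is injective on the classes supported in such a core, and $N$ contains a nontrivial one.
\end{proof}

\end{document}
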